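\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Reconstructing $3$-manifolds]{Reconstructing triangulated $3$-manifolds
with small edge degrees from their facet-ridge graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured that a simplicial sphere is determined by its
facet-ridge graph. We prove this for triangulated $3$-spheres in which
every edge has degree at most six, and for those in which every triangle
has an edge of degree at most five. Shellability is not assumed. The
result holds for arbitrary closed $3$-manifolds, and only one of the two
triangulations being compared needs to satisfy the condition on degrees.
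The general conjecture is not settled here, even in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a \emph{triangulated closed $3$-manifold}, that is, a
finite connected simplicial complex in which the link of each vertex is a
$2$-sphere. We ask whether $\Delta$ can be recovered from the adjacencies
among its tetrahedra.

\begin{definition}
The \emph{facet-ridge graph} $G(\Delta)$ has a \emph{node} for each
tetrahedron of $\Delta$, and an \emph{arc} for each triangle, joining the
two tetrahedra that contain it. The \emph{degree} of an edge of $\Delta$
is the number of tetrahedra that contain it.
\end{definition}

\begin{theorem}\label{main}
Let $\Delta$ be a triangulated closed $3$-manifold satisfying at least one
of the following conditions.
\begin{enumerate}
\item Every edge of $\Delta$ has degree at most six.
\item Every triangle of $\Delta$ has an edge of degree at most five.
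\end{enumerate}
If $\Delta'$ is any triangulated closed $3$-manifold, then every graph
isomorphism $G(\Delta)\to G(\Delta')$ is induced by a simplicial
isomorphism $\Delta\to\Delta'$.
\end{theorem}

Blind and Mani-Levitska \cite{BM} proved that simplicial polytopes are
determined among themselves by their facet-ridge graphs, and Kalai
\cite{K88} gave a short proof. The corresponding question for simplicial
spheres was raised in \cite{BM}, and Kalai conjectured that the answer is
yes \cite{K09}. It is known within the class of spherical subword
complexes, by Ceballos and Doolittle \cite{CD}, and within the class of
shellable spheres, by Yang \cite{Y}. Ceballos and Doolittle also ask
whether a sphere can share its graph with a manifold that is not a sphere
\cite[Question 7.6]{CD}. They know of no two different triangulated
manifolds of dimension greater than two with the same graph.

Theorem~\ref{main} is a partial answer to these questions. It proves
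Kalai's conjecture, and answers the question of \cite{CD} negatively, for
$3$-spheres satisfying (1) or (2). We have not been able to remove these
conditions or to treat higher dimensions.

The class covered goes well beyond shellable spheres. Condition (2) allows
edges of arbitrarily large degree. It is met by some triangulation of every
closed $3$-manifold, and by non-shellable triangulations of $S^3$
(Example~\ref{bary}). As for condition (1), Brady, McCammond and Meier
\cite{BMM} showed that edges of degrees four, five and six suffice to
triangulate any closed orientable $3$-manifold.

Our method is to measure the difference between $\Delta$ and $\Delta'$ by a
permutation attached to each arc. We then use the planarity of vertex
links, in both complexes, to show that these permutations are trivial. The
theorem fails if the links are allowed to be other surfaces
(Example~\ref{rp2}).

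\section{Rims and twists}

The tetrahedra around an edge $e$ of $\Delta$ form a cycle in $G(\Delta)$,
which we call the \emph{rim} of $e$. Its length is the degree of $e$. Rims
correspond to the $2$-faces of a simple polytope, and reducing
reconstruction to the recognition of $2$-faces is standard; see
\cite{JKK}.

\begin{lemma}\label{rims}
Every path with two arcs lies on exactly one rim. Every rim is an induced
cycle. Two different rims have at most two nodes in common.
\end{lemma}
\begin{proof}
Two triangles of a tetrahedron meet in exactly one edge, which gives the
first statement. If two tetrahedra containing $e$ share a triangle, that
triangle contains $e$, so they are consecutive on the rim. Finally, two
different edges involve at least three vertices, and three vertices lie in
at most two tetrahedra.
\end{proof}

Now fix triangulated closed $3$-manifolds $\Delta$ and $\Delta'$, and use a
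given isomorphism to identify their facet-ridge graphs with a single graph
$G$. From now on a \emph{rim} is a rim of $\Delta$. A rim is \emph{common}
if it is also a rim of $\Delta'$.

We call the vertices of $\Delta'$ \emph{labels}, and we regard each node
$T$ as its set of four labels. For $x\in T$, let $T^x$ be the neighbor of
$T$ that does not contain $x$. We call $TT^x$ \emph{the arc $x$ at $T$}. If
$w$ is a label, $\lk(w)$ denotes its link in $\Delta'$. The nodes
containing $w$ will be identified with the triangles of $\lk(w)$.

\begin{definition}
Let $TU$ be an arc. For $x\in T\cap U$, the rim through $T^x,T,U$ continues
to $U^{\pi(x)}$ for a unique $\pi(x)\in T\cap U$. By Lemma~\ref{rims},
$\pi$ is a permutation of the three labels in $T\cap U$. We call it the
\emph{twist} from $T$ to $U$. The arc is \emph{untwisted}, a \emph{flip} or
a \emph{rotation} according as $\pi$ is the identity, a transposition or a
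$3$-cycle. The rim through $T^x,T,U$ \emph{turns} at $TU$ if $\pi(x)\ne x$.
\end{definition}

The twist from $U$ to $T$ is $\pi^{-1}$. The rim of $\Delta'$ through
$T^x,T,U$ continues to $U^x$, so a common rim never turns.

\begin{lemma}\label{untwisted}
If every arc is untwisted, the identification of the graphs is induced by a
simplicial isomorphism.
\end{lemma}
\begin{proof}
Consider pairs $(T,a)$, where $a$ is an arc at the node $T$. Take the
equivalence relation generated by $(T,a)\sim(U,b)$ whenever $a$, $TU$, $b$
are consecutive arcs of a rim. To $(T,a)$ associate the vertex of $\Delta$
that lies in the tetrahedron $T$ opposite the triangle $a$. Equivalent
pairs give the same vertex. The converse holds because the dual graph of a
vertex link is connected. Thus the vertices of $\Delta$ are the equivalence
classes, and the vertices of $T$ are the classes of the four pairs $(T,a)$.

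The same description applies to $\Delta'$ and its rims. If all arcs are
untwisted, the two equivalence relations have the same generators.
\end{proof}

Theorem~\ref{main} therefore follows from the next proposition. Its proof
uses results from Sections~\ref{short} and~\ref{links}.

\begin{proposition}\label{main-prop}
If $\Delta$ satisfies (1) or (2), then every arc is untwisted.
\end{proposition}
\begin{proof}
By Lemma~\ref{cycles}, rims of length at most five are common. So under
condition (2) every arc lies on a common rim, and
Proposition~\ref{parity} applies.

Assume condition (1). By Lemma~\ref{cycles}, a rim that is not common is a
hexagon of one of two kinds, called bands and wheels. By
Lemma~\ref{no-flips} there are no flips, and by Proposition~\ref{no-bands}
no rim is a band. Suppose some arc is twisted. It is a rotation, so all
three rims through it turn there, and all three are wheels. A wheel turns
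at each of its arcs (Lemma~\ref{turn}). Hence every arc that meets a
twisted arc is twisted.

Since $G$ is connected, all arcs are twisted and all rims are wheels. Thus
every edge of $\Delta$ has degree six. This is impossible, because a vertex
link of $\Delta$ is a triangulated $2$-sphere and so has a vertex of degree
at most five.
\end{proof}

\section{Preliminary results on short cycles}\label{short}

We describe the short induced cycles of $G$ in terms of their labels. For
simple polytopes, the case of length at most five can be found in
\cite{PPS}.

\begin{definition}
Let $C$ be an induced cycle of length six in $G$.
\begin{enumerate}
\item $C$ is a \emph{band} with \emph{hub} $w$ if all its nodes contain the
label $w$, and they form an annulus in $\lk(w)$ bounded by two disjoint
$3$-cycles.
\item $C$ is a \emph{wheel} if there are distinct labels $\ell_i$,
$i\in\mathbf{Z}/6$, such that its nodes, in order, are the sets
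$\{\ell_i,\ell_{i+1},\ell_{i+2},\ell_{i+3}\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cycles}
An induced cycle of length $m\le 6$ in $G$ is a rim of $\Delta'$, a band or
a wheel. In a band, each label other than the hub lies in at most four
nodes.
\end{lemma}
\begin{proof}
Call a label \emph{persistent} if it lies in every node of the cycle. If
there are two persistent labels, the cycle is contained in a rim of
$\Delta'$, and so equals that rim. This is always the case for $m=3$.

Let $m\ge4$. Nodes two steps apart are distinct and not adjacent, so they
share at most two labels. Consequently a label that enters at one step
cannot leave at the next, and a label that leaves cannot return at the
next. Since $m<8$, each non-persistent label that occurs occupies a single
interval of nodes, of length between $2$ and $m-2$. Exactly one label
enters at each step, so there are $m$ such labels.

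If no label is persistent, the lengths of these $m$ intervals add up to
$4m$. Then $m=6$, each length is four, and the cycle is a wheel.

Suppose that $w$ is the only persistent label. The cycle gives $m$
triangles in $\lk(w)$, and only consecutive ones share an edge. Their union
has $m$ vertices, $m$ edges lying in two of the triangles, and $m$ edges
lying in one. The link of each vertex in this union is a path. So the union
is a connected surface with boundary, of Euler characteristic zero, inside
a $2$-sphere. It is therefore an annulus. Each boundary component has at
least three edges, so $m=6$ and the cycle is a band.
\end{proof}

Let $C$ be a band with hub $w$. The closure of the complement of its
annulus in $\lk(w)$ consists of two disjoint closed disks, which we call
the \emph{sides} of $C$. Every triangle of $\lk(w)$ is a node of $C$ or
lies in one side. Each node of $C$ has exactly one \emph{boundary edge},
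which lies in a side. Each of the other edges of the annulus joins the two
sides, because two vertices on the same boundary $3$-cycle are already
joined by a boundary edge.

\begin{lemma}\label{band-turns}
Suppose the rim $C$ is a band. Then $C$ turns at one of its arcs $TU$ if
and only if the boundary edges of $T$ and $U$ lie in different sides.
Either $C$ turns at all six arcs, or its pattern in cyclic order is
\[
\text{turn, turn, turn, no turn, turn, no turn.}
\]
\end{lemma}
\begin{proof}
Write $T=\{w,t,x,y\}$ and $U=\{w,u,x,y\}$, where $w$ is the hub and $tx$ is
the boundary edge of $T$. Then $C$ reaches $T$ from $T^x$. It continues
from $U$ to $U^x$ if the boundary edge of $U$ is $ux$, and to $U^y$ if it
is $uy$. The labels $x$ and $y$ lie in different sides, so the first
statement follows.

Record the sides of the six boundary edges by a cyclic word with three
letters $L$ and three letters $R$. Three equal consecutive letters would
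give a label other than $w$ lying in at least five nodes, contrary to
Lemma~\ref{cycles}. So up to symmetry the word is $LRLRLR$ or $LLRLRR$.
\end{proof}

\begin{lemma}\label{turn}
A rim that is a wheel turns at each of its arcs. Moreover, let
$T=\{t,x,y,w\}$ and $U=\{u,x,y,w\}$ be adjacent nodes, and suppose the rim
$C$ passes through $T^x,T,U,U^y$. Write $T^x=\{s,t,y,w\}$.
\begin{enumerate}
\item If $C$ is a band, its hub is $w$. The boundary edges of $T$ and $U$
are $tx$ and $uy$, and they lie in different sides.
\item If $C$ is a wheel, then $s,t,y,w,x,u$ are distinct,
$U^y=\{w,x,u,s\}$, and the remaining two nodes of $C$ are $\{x,u,s,t\}$ and
$\{u,s,t,y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A wheel reaches the node $\{\ell_2,\dots,\ell_5\}$ along the arc $\ell_5$
at that node, and leaves $\{\ell_3,\dots,\ell_6\}$ along the arc $\ell_3$.
So it turns between these two nodes, and by symmetry it turns everywhere.

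The only label common to $T^x,T,U,U^y$ is $w$. In $\lk(w)$ these four nodes
meet successively in the edges $ty$, $yx$ and $xu$. This gives (1).

Along the same path the labels $s,t,y$ leave in this order, and the first
two labels to enter are $x,u$. In a wheel this forces
$(\ell_1,\dots,\ell_6)=(s,t,y,w,x,u)$, which gives (2).
\end{proof}

\section{Twists detected by vertex links}\label{links}

\subsection{A parity argument in the links of $\Delta$}

The curves in the next proof are a variant of the left-right paths of a
plane graph \cite{Sh}.

\begin{proposition}\label{parity}
If every arc lies on a common rim, then every arc is untwisted.
\end{proposition}
\begin{proof}
A common rim never turns, so every twist has a fixed point and there are no
rotations. At a flip exactly one of the three rims does not turn. That rim
must be common, and the other two are not. If the flip exchanges $x$ and
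$y$, the common rim is the rim of the edge $xy$ of $\Delta'$.

Suppose $TU$ is a flip that exchanges $x,y$ and fixes $w$. Let $v$ be the
vertex of $\Delta$ that lies in the tetrahedron $T$ opposite the triangle
corresponding to $TT^w$. Let $P\subseteq G$ be the graph on the tetrahedra
of $\Delta$ containing $v$. It is a cubic graph embedded in the $2$-sphere
$\lk_\Delta(v)$, and its faces are bounded by rims. It contains the arc
$TU$ but not the node $T^w$.

By a \emph{corner} we mean a pair $(S,C)$, where $C$ is a face of $P$ whose
rim is not common and $S$ is a node of $C$. Exactly one arc of $P$ at $S$
is not on $C$. If it is the arc $z$ at $S$, we say that the corner has
\emph{color} $z$.

Let $(S,C)$ be a corner of color $z$, and let $SS_1$ be one of the two arcs
of $C$ at $S$. Say that the other is the arc $r$ at $S$. Let $C_1$ be the
second face containing $SS_1$; it contains the arc $z$ at $S$. Let $\pi$ be
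the twist from $S$ to $S_1$. Since $C$ is not common, $\pi$ is the identity
or a transposition moving $r$. So there are two cases.
\begin{enumerate}
\item[(a)] $\pi(z)=z$. Then $C_1$ contains the arc $z$ at $S_1$, and
$(S_1,C)$ is a corner of color $z$.
\item[(b)] $\pi$ exchanges $r$ and $z$. Then $C$ contains the arc $z$ at
$S_1$. The rim $C_1$ turns, so it is not common, and $(S_1,C_1)$ is a
corner of color $z$.
\end{enumerate}
In either case we have found a corner of color $z$ at $S_1$. The same rule,
applied from $S_1$ to $S$, returns $(S,C)$.

Mark a point in each corner, and join corresponding corners by segments
running close to the arcs of $P$. A segment stays on one side of its arc in
case (a), and changes sides in case (b). Each marked point lies on two
segments, so we obtain a finite family of closed curves, each of a single
color. Crossings occur exactly at the arcs of type (b). At such an arc
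there is one crossing, and the two segments have the two colors that the
flip exchanges.

The arc $TU$ is of type (b), so a curve of color $x$ crosses a curve of
color $y$ there. Two closed curves in general position on a sphere cross an
even number of times. Hence $P$ has a second arc that is a flip exchanging
$x$ and $y$.

By the first paragraph, both arcs lie on the rim of $xy$ in $\Delta'$, and
this cycle is also the rim of some edge $e$ of $\Delta$. It contains $T^w$,
so $v\notin e$. The three vertices of $e\cup\{v\}$ therefore lie in every
endpoint of two different arcs, and so in at least three tetrahedra of
$\Delta$. This is a contradiction.
\end{proof}

\subsection{The consequences of degree at most six}

Throughout this subsection $\Delta$ satisfies condition (1). By
Lemmas~\ref{rims} and~\ref{cycles}, every rim that turns somewhere is a
band or a wheel.

\begin{lemma}\label{no-flips}
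No arc is a flip.
\end{lemma}
\begin{proof}
Suppose the twist from $T=\{t,x,y,w\}$ to $U=\{u,x,y,w\}$ exchanges $x$ and
$y$. Let $C$ be the rim through $T^x,T,U,U^y$, and let $D$ be the rim
through $T^y,T,U,U^x$. By Lemma~\ref{rims} their only common nodes are $T$
and $U$. Write
\[
T^x=\{s,t,y,w\},\qquad T^y=\{z,t,x,w\},\qquad U^x=\{z',u,y,w\}.
\]

Suppose $C$ is a band. By Lemma~\ref{turn}(1), the triangles $T^y$ and
$U^x$ of $\lk(w)$ lie in different sides of $C$. In particular $z\ne z'$,
so $D$ is not a wheel, by Lemma~\ref{turn}(2). Thus $D$ is a band with hub
$w$. Removing $T$ and $U$ from $D$ leaves a path of triangles in $\lk(w)$
from one side of $C$ to the other. This path contains a third node of $C$,
which is impossible.

By symmetry, $C$ and $D$ are both wheels. By Lemma~\ref{turn}(2), $C$
contains $\{x,u,s,t\}$ and $\{u,s,t,y\}$, while $D$ contains $\{y,u,z,t\}$
and $\{u,z,t,x\}$. Since $C$ and $D$ have no third common node, $s\ne z$.
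Hence $s,z,x,w,u,y$ are distinct. The sphere $\lk(t)$ contains the
triangles
\[
xyw,\quad syw,\quad zxw,\quad xus,\quad usy,\quad yuz.
\]
In these triangles each of $s,z,x$ is joined to each of $w,u,y$. This
contradicts the non-planarity of $K_{3,3}$.
\end{proof}

It follows that an arc is twisted as soon as one rim turns there, and that
all three rims then turn there.

\begin{lemma}\label{hub}
Suppose the rim $C$ is a band with hub $w$, and that $S_1S_2$ and $S_2S_3$
are consecutive twisted arcs of $C$. Then:
\begin{enumerate}
\item the rim through $S_2^w,S_2,S_3$ is a band;
\item if $c$ is its hub, the arc $c$ at $S_3$ lies on $C$;
\item the arc $S_2S_2^w$ is untwisted.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{band-turns} we may write
\[
S_1=\{w,c,b,p\},\qquad S_2=\{w,c,p,q\},\qquad S_3=\{w,c,q,a\},
\]
with boundary edges $bc$, $pq$ and $ca$. Here $a,b,c$ lie in one side of
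$C$ and $p,q$ lie in the other. The rim $C$ passes through
$S_1^c,S_1,S_2,S_3,S_3^c$.

The twist from $S_1$ to $S_2$ is a $3$-cycle on $\{c,p,w\}$ taking $c$ to
$p$, so it takes $p$ to $w$. Likewise the twist from $S_3$ to $S_2$ takes
$q$ to $w$. Thus there are rims
\[
D\ \text{ through }\ S_1^p,S_1,S_2,S_2^w
\qquad\text{and}\qquad
E\ \text{ through }\ S_3^q,S_3,S_2,S_2^w .
\]

If $D$ were a wheel, Lemma~\ref{turn}(2) would give a node of $D$
containing $w$, $b$ and $q$. Since $b$ and $q$ lie in different sides of
$C$, this would be a node of $C$. It differs from $S_1$ and $S_2$, which
contradicts Lemma~\ref{rims}. So $D$ is a band, with hub $c$ by
Lemma~\ref{turn}(1). The same holds for $E$ by symmetry. This proves (1)
and (2).

Now work in $\lk(c)$. The bands $D$ and $E$ share $S_2$ and $S_2^w$, and no
other node. The other four nodes of $E$ form a path, which must lie in a
single side of $D$. One end of this path is adjacent to $S_2$, and the
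other to $S_2^w$. So, as nodes of $D$, both $S_2$ and $S_2^w$ have their
boundary edges in that side. By Lemma~\ref{band-turns}, $D$ does not turn
at $S_2S_2^w$. Hence this arc is untwisted.
\end{proof}

\begin{proposition}\label{no-bands}
No rim is a band.
\end{proposition}
\begin{proof}
Let $N$ be the number of rims that are bands. Call a twisted arc of such a
rim \emph{central} in it if both neighboring arcs of the rim are twisted,
and \emph{isolated} in it if both are untwisted. By
Lemma~\ref{band-turns}, each of these $N$ rims has at least one central arc
and at most one isolated arc.

We claim that if an arc is central in a band $C$, then the other two rims
through it are bands in which it is isolated. Let $w$ be the hub of $C$,
and let $S_1,S_2,S_3,S_4$ be consecutive nodes of $C$ with $S_2S_3$
central. The twist on $S_2S_3$ moves $w$. So the rim $E$ through
$S_2^w,S_2,S_3$ differs from the rim through $S_2,S_3,S_3^w$, and these are
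the two rims in question. By symmetry it suffices to consider $E$.

By Lemma~\ref{hub}, $E$ is a band and its arc $S_2^wS_2$ is untwisted.
Also, if $c$ is its hub, then $S_3^c=S_4$. Suppose the arc of $E$ following
$S_2S_3$ were twisted. Then Lemma~\ref{hub}(3), applied to $E$ at the node
$S_3$, would show that $S_3S_3^c$ is untwisted. But $S_3S_4$ is twisted.
This proves the claim.

By the claim, no arc is central in two different bands. So there are at
least $N$ central arcs, and they give at least $2N$ pairs consisting of a
band and an arc isolated in it. There are at most $N$ such pairs. Since
$\Delta$ is finite, $N=0$.
\end{proof}

\appendix
\section{Examples}

The first two examples show that neither condition of Theorem~\ref{main}
implies the other. The third shows that some hypothesis on vertex links is
needed.

\begin{example}\label{bary}
Let $\Delta$ be the barycentric subdivision of any triangulated closed
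$3$-manifold, and color each vertex by the dimension of the face it
subdivides. An edge has degree four if the two colors it omits are not
consecutive. Every triangle has such an edge, so $\Delta$ satisfies (2).
Condition (1) fails if the original triangulation has an edge of degree at
least four.

Start in particular from a $3$-sphere containing a knot made of three
edges. In the subdivision this knot has six edges. If the knot is
sufficiently complicated, the subdivision is not shellable \cite{L}.
\end{example}

\begin{example}
Every edge of the boundary of the $600$-cell has degree five. Subdivide one
tetrahedron by coning its boundary from a new vertex. Its six edges now
have degree six, and the four new edges have degree three. The resulting
sphere satisfies (1). It does not satisfy (2), since the triangles of the
subdivided tetrahedron have three edges of degree six.
\end{example}

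\begin{example}\label{rp2}
Let $M$ be the six-vertex triangulation of the real projective plane. The
complements of its ten triangles form a second copy $M'$ of the same
triangulation, and taking complements is an isomorphism of facet-ridge
graphs. It carries the five triangles around a vertex of $M$ to a M\"obius
band in $M'$, so it is not induced by a simplicial map.

The suspensions of $M$ and $M'$ inherit an isomorphism of graphs that is
not induced by a simplicial map. They are three-dimensional, all their
edges have degree four or five, and they are manifolds away from the two
suspension points.
\end{example}

\end{document}
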